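\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\title{A Short Proof of the Szemer\'edi--Trotter Theorem\\ in Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lewko showed that, over a field of characteristic $p$, the number of
incidences between $m$ points and $n$ lines in the plane is at most
$3(mn)^{2/3}+m+n+2mn/p$. The last term can be dropped in characteristic
zero or when $mn\le p^3$, and halved over $\F_p$. We give a short proof
of all these bounds, with the same constants. It uses no factorization
in several variables, no resultants, and no form of B\'ezout's theorem.
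We differentiate a polynomial of least degree, count the roots of a
Wronskian in one variable, and remove the lines one at a time. In
characteristic zero, or when $16mn\le p^3$, the argument also lowers
the leading constant from $3$ to $3\cdot2^{-1/3}<2.39$.
\end{abstract}

\section{Introduction}

Throughout, $P$ is a set of $m$ points and $\LL$ is a set of $n$ lines
in the affine plane over a field $k$. The quantity to be estimated is
\[
 I(P,\LL):=\sum_{\ell\in\LL}|P\cap\ell|.
\]
The letter $p$ stands for the characteristic of $k$ when this is
positive, and for $\infty$ otherwise. We put $u_+:=\max\{u,0\}$, and
$\lesssim$ denotes an inequality up to an absolute constant. The
coordinates of a point $q$ are $q_1,q_2$. Derivatives are formal, and
partial derivatives are indicated by subscripts.

Szemer\'edi and Trotter \cite{ST} proved that
$I(P,\LL)\lesssim(mn)^{2/3}+m+n$ for $k=\mathbb R$, and T\'oth
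\cite{Toth} and Zahl \cite{Zahl} did the same for $k=\mathbb C$. The
full plane over $\F_p$ violates this bound when $p$ is large. Lewko
\cite[Theorem~1]{Lewko} recently showed that one further term repairs
it over every field. Our purpose is to give a simpler proof of his
result.

\begin{theorem}[Lewko]\label{thm:main}
Consider $m$ points and $n$ lines in $k^2$, as above. If $k$ has
characteristic zero, or has characteristic $p>0$ and $mn\le p^3$, then
\begin{equation}\label{eq:subcritical}
 I(P,\LL)\le3(mn)^{2/3}+m+n.
\end{equation}
For all $m,n$, every field of characteristic $p>0$ satisfies
\begin{equation}\label{eq:main}
 I(P,\LL)\le3(mn)^{2/3}+m+n+\frac{2mn}p,
\end{equation}
and the prime field $k=\F_p$ satisfies
\begin{equation}\label{eq:prime}
 I(P,\LL)\le3(mn)^{2/3}+m+n+\frac{mn}p.
\end{equation}
\end{theorem}

We will in fact prove that
\begin{equation}\label{eq:parameter}
 I(P,\LL)\le m+n+\frac{2mn}t+\sqrt{tmn}
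 \qquad\text{for every real number $t$ with }0<t\le p.
\end{equation}
The choice $t=\min\{(mn)^{1/3},p\}$ gives \eqref{eq:subcritical} and
\eqref{eq:main}. In characteristic zero, or when $16mn\le p^3$, a
larger $t$ is allowed and gives
\begin{equation}\label{eq:improved}
 I(P,\LL)\le3\cdot2^{-1/3}(mn)^{2/3}+m+n,
 \qquad3\cdot2^{-1/3}\approx2.381.
\end{equation}
For comparison, Ackerman \cite{Ackerman} obtained the constant $2.44$
over $\mathbb R$. Inserting the crossing lemma of B\"ungener and
Kaufmann \cite{BK} into Sz\'ekely's argument \cite{Szekely} gives about
$2.395$.

Earlier bounds in positive characteristic include those of Bourgain,
Katz, and Tao \cite{BKT}, Vinh \cite{Vinh}, and Stevens and de Zeeuw
\cite{SDZ}. Lewko's proof starts from a polynomial $S(x,y,z)$ that
vanishes along each given line when $z$ is set equal to its slope. He
makes $S$ squarefree, passes to $k(z)$ by Gauss's lemma, and removes
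the factors it shares with a directional derivative. He then proves a
B\'ezout inequality with multiplicities for the two resulting curves,
and treats an exceptional set of points by counting pairs. Miao and Xie
\cite{MX} independently obtained the bound over $\F_p$ up to a constant
factor. They also factor a polynomial in $x,y,z$, and then use a
resultant and a separate estimate for an exceptional curve. Le
\cite{Le} extended Lewko's method to families of curves. According to
\cite{Zhi}, Yu has compared the two approaches and refined the
dependence on the characteristic by means of Hasse derivatives. We know
that work only from this account.

We keep the slope variable, together with Lewko's observation that a
point on many lines forces $S$ to vanish to high order there
(Lemma~\ref{lem:local}). All the later steps of his proof just listed
are dropped. Instead we take $S$ of least degree in $y$, so that $S_y$
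fails to vanish on one of the given lines. On that line, each point
lying on many other lines is a multiple root of a $2\times2$ Wronskian.
There can therefore be few such points (Lemma~\ref{lem:line}), and we
remove the line and repeat. The only tools are linear algebra, the
Cauchy--Schwarz inequality, and the fact that a nonzero polynomial in
one variable has no more roots, counted with multiplicity, than its
degree.

Section~\ref{sec:warmup} fixes notation and shows how
Lemma~\ref{lem:line} leads to the exponent $4/3$. The two lemmas are
proved in Section~\ref{sec:lemmas}, and \eqref{eq:parameter} in
Section~\ref{sec:proof}. Section~\ref{sec:examples} has two examples
illustrating Lemma~\ref{lem:line}. Appendix~\ref{app:constants}
substitutes the values of $t$ and recalls the standard variance
computation needed for \eqref{eq:prime}. The proofs do not rely on any
of the cited results.

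\section*{Acknowledgments and AI usage}

The interpolation with a slope variable and the first assertion of
Lemma~\ref{lem:local} come from \cite{Lewko}, as does the use of Vinh's
bound to deduce \eqref{eq:prime}. Differentiating a polynomial of least
degree in order to find a removable line is the method of Kaplan,
Sharir, and Shustin \cite{KSS} and Quilodr\'an \cite{Quilodran} for the
joints theorem of Guth and Katz \cite{GK}. The Wronskian is used much as
in Snyder's proof \cite{Snyder} of the Mason--Stothers theorem. The
principle that intersecting lines impose dependent conditions on
polynomials underlies Koll\'ar's incidence bounds \cite{Kollar}.

Among the sequels to \cite{Lewko} that we have seen, the closest in
technique is the work of Pham, Shen, Tran, and Xue \cite{PSTX} on rich
points of lines in three dimensions. It combines direction variables
with a minimal-degree argument, the vanishing of first derivatives
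along lifted lines, a Wronskian, and the removal of lines. That paper
takes Theorem~\ref{thm:main} as an input. Our contribution is to show
that elementary versions of these devices prove the planar theorem
itself, including its constants.

This note was written by the AI system Claude. Its proof has not been
formally verified.

\section{A warm-up in the balanced case}\label{sec:warmup}

The following notation applies over any field and is kept for the rest
of the paper. Given an integer $e\ge1$, let $\VV_d$ be the space of
polynomials in $k[x,y,z]$ whose total degree in $x,y$ is at most $d$
and whose degree in $z$ is less than $e$. With $\VV_{-1}:=\{0\}$, we have
\[
 \dim\VV_d=\frac{e(d+1)(d+2)}2\qquad(d\ge-1).
\]
For a nonvertical line $\ell$ with equation $y=ax+b$, put
\[
 S|_\ell:=S(x,ax+b,a)\in k[x].
\]
We say that $S$ \emph{vanishes on} $\ell$ if $S|_\ell$ is the zero
polynomial. For $S\in\VV_d$ the degree of $S|_\ell$ is at most $d$, so
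vanishing on $\ell$ amounts to $d+1$ linear conditions. In $S_y|_\ell$
and $S_z|_\ell$, the derivative is taken before the substitution.

Lemma~\ref{lem:line} will say the following. Suppose that $d<p$ and
that a nonzero $S\in\VV_d$ vanishes on all lines of $\LL\ne\emptyset$.
Let $r(q)$ count the lines of $\LL$ through $q$. Then some $\ell\in\LL$
satisfies
\begin{equation}\label{eq:line}
 \sum_{q\in Q}(r(q)-e)_+\le2d,
\end{equation}
where $Q$ is $P\cap\ell$ with at most one point omitted.

Granting this, consider $N\ge1$ points and $N$ nonvertical lines in
$\mathbb C^2$. Take $e=\lceil N^{1/3}\rceil$ and
$d=\lfloor2N/e\rfloor$. Then $\dim\VV_d>N(d+1)$, so a nonzero
$S\in\VV_d$ vanishes on all the lines. We delete points and lines until
no line is left. If some remaining point is on fewer than $2e$
remaining lines, delete it. Otherwise apply \eqref{eq:line} to the
remaining configuration. Every term of the sum is at least $e$, so
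$\ell$ contains at most $1+2d/e$ remaining points, and we delete
$\ell$. Adding up the incidences lost at each step gives
\[
 I(P,\LL)\le2eN+\Bigl(1+\frac{2d}e\Bigr)N\lesssim N^{4/3}.
\]
Section~\ref{sec:proof} obtains the exact constants by summing
\eqref{eq:line} over the deleted lines.

\section{The multiplicity lemmas}\label{sec:lemmas}

Fix an integer $e\ge1$. The first lemma concerns a single point. Note
that $S$ is not assumed to vanish on the line $\ell$ in its conclusion.

\begin{lemma}\label{lem:local}
Let $h\ge0$ be an integer, and suppose that $S\in\VV_d$ vanishes on
$e+h$ distinct nonvertical lines through a point $q$. Then, for every
nonvertical line $\ell$ through $q$, both
\[
 S|_\ell\qquad\text{and}\qquad S_z|_\ell+(x-q_1)\,S_y|_\ell
\]
are divisible by $(x-q_1)^{h+1}$.
\end{lemma}

\begin{proof}
Expand
\[
 R(x,z):=S\bigl(x,\,q_2+z(x-q_1),\,z\bigr)=\sum_{j\ge0}c_j(z)(x-q_1)^j.
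\]
If $\ell$ is the line of slope $a$ through $q$, the two polynomials in
the statement are $R(x,a)$ and, by the chain rule, $R_z(x,a)$. In
particular, the slopes of the $e+h$ given lines are distinct roots of
every $c_j$. Each factor $z$ arising from the second argument of $S$
comes with a factor $x-q_1$, so $\deg c_j<e+j$. Hence $c_j=0$ for
$j\le h$. It follows that $(x-q_1)^{h+1}$ divides both $R$ and $R_z$,
and we set $z=a$.
\end{proof}

The second lemma finds the line to be removed.

\begin{lemma}\label{lem:line}
Let $P$ be a finite set of points and $\LL$ a nonempty finite set of
nonvertical lines, and let $r(q)$ be the number of lines of $\LL$
containing $q$. Suppose that $0\le d<p$ and that some nonzero element
of $\VV_d$ vanishes on every line of $\LL$. Then there are a line
$\ell\in\LL$ and a set $Q\subseteq P\cap\ell$ such that
\[
 |Q|\ge|P\cap\ell|-1\qquad\text{and}\qquad\sum_{q\in Q}(r(q)-e)_+\le2d.
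\]
\end{lemma}

\begin{proof}
Among the nonzero elements of $\VV_d$ vanishing on every line of $\LL$,
choose $S$ of least degree in $y$. Suppose first that $S$ does not
involve $y$. Then $z-a$ divides $S$ for every slope $a$ occurring in
$\LL$, so fewer than $e$ slopes occur. Thus $r(q)<e$ for all $q$, and
any line will do, with $Q=P\cap\ell$.

Otherwise $S_y\ne0$, because $d<p$. By minimality there is a line
$\ell\in\LL$ on which $S_y$ does not vanish. Put
\[
 A:=S_y|_\ell\ne0,\qquad B:=S_z|_\ell+xA,\qquad W:=AB'-A'B.
\]
Then $\deg A\le d-1$ and $\deg B\le d$, so $\deg W\le2d$. For every
$c\in k$ we have
\begin{equation}\label{eq:wronskian}
 W=A\,(B-cA)'-A'\,(B-cA).
\end{equation}
If $q\in P\cap\ell$ and $r(q)>e$, then Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:contact}
 (x-q_1)^{r(q)-e+1}\mid B-q_1A,
\end{equation}
and so $(x-q_1)^{r(q)-e}$ divides $W$, by \eqref{eq:wronskian} with
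$c=q_1$. Distinct points of $\ell$ have distinct first coordinates. If
$W\ne0$, counting its roots therefore proves the lemma with
$Q=P\cap\ell$.

Now suppose that $W=0$. Let $\alpha:=\deg A$, and choose $c\in k$ so
that $B-cA$ has no term in $x^\alpha$. If $B-cA$ were nonzero, it would
have some degree $\beta\ne\alpha$. By \eqref{eq:wronskian}, the
coefficient of $x^{\alpha+\beta-1}$ in $W$ would be $\beta-\alpha$
times the product of the leading coefficients of $A$ and $B-cA$. This
is nonzero, since $0<|\beta-\alpha|\le d<p$. Hence $B=cA$, and the
right side of \eqref{eq:contact} equals $(c-q_1)A$. Take
$Q:=\{q\in P\cap\ell:q_1\ne c\}$, which omits at most one point.
Counting the roots of $A$ gives $\sum_{q\in Q}(r(q)-e)_+\le\deg A\le2d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove \eqref{eq:parameter}, from which the theorem is read off in
Appendix~\ref{app:constants}. Repeated use of Lemma~\ref{lem:line}
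orders the lines and gives each of them a weight. We bound the total
weight from above by counting dimensions, and from below by counting
incidences.

\begin{proof}[Proof of \eqref{eq:parameter}]
Assume $m,n\ge1$, as there is otherwise nothing to prove. Passing to an
algebraic closure affects neither the incidences nor the
characteristic. The field is then infinite, so we can choose
coordinates in which no line of $\LL$ is vertical. Set
$e:=\lceil2n/t\rceil$.

\smallskip
\noindent\emph{Ordering the lines.}
Let $d\ge0$ be the least integer for which a nonzero element of $\VV_d$
vanishes on every line of $\LL$. It exists because the product of the
equations of the lines belongs to $\VV_n$. On $\VV_{d-1}$, vanishing on
all the lines is a system of $nd$ linear conditions with no nonzero
solution, so $ed(d+1)/2\le nd$. Thus either $d=0$ or
$d+1\le2n/e\le t\le p$. In both cases $d<p$.

Lemma~\ref{lem:line} now applies, with this $d$, to every nonempty
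subset of $\LL$. Apply it to $\LL$ to obtain $\ell_n$ and $Q_n$, then
to $\LL\setminus\{\ell_n\}$ to obtain $\ell_{n-1}$ and $Q_{n-1}$, and
so on. If $r_i(q)$ denotes the number of lines among
$\ell_1,\ldots,\ell_i$ that contain $q$, then
\begin{equation}\label{eq:weights}
 w_i:=\sum_{q\in Q_i}(r_i(q)-e)_+\le2d\qquad(1\le i\le n).
\end{equation}

\smallskip
\noindent\emph{Counting dimensions.}
Let $U_i$ be the space of polynomials in $\VV_{d-1}$ that vanish on
$\ell_1,\ldots,\ell_i$. Then $U_0=\VV_{d-1}$, and $U_n=\{0\}$ by the
choice of $d$. A polynomial $S\in U_{i-1}$ vanishes on $r_i(q)-1$ lines
through each $q\in Q_i$. When $r_i(q)>e$, Lemma~\ref{lem:local} applies
with $h=r_i(q)-e-1$. Hence $S|_{\ell_i}$ is a multiple of the fixed
polynomial
\[
 \prod_{q\in Q_i}(x-q_1)^{(r_i(q)-e)_+},
\]
which has degree $w_i$. Since $\deg S|_{\ell_i}<d$, the linear map
$S\mapsto S|_{\ell_i}$ on $U_{i-1}$ has rank at most $(d-w_i)_+$. Its
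kernel is $U_i$, and $0\le w_i\le2d$ by \eqref{eq:weights}, so
\[
 \dim U_{i-1}-\dim U_i\le(d-w_i)_+\le d-\frac{w_i}2.
\]
Summing over $i$ and using $\dim U_0\ge ed^2/2$, we find
\begin{equation}\label{eq:total}
 \sum_{i=1}^nw_i\le2nd-ed^2=\frac{n^2-(n-ed)^2}e\le\frac{n^2}e\le\frac{tn}2.
\end{equation}

\smallskip
\noindent\emph{Counting incidences.}
For $q\in P$ let $s(q)$ be the number of indices $i$ with $q\in Q_i$.
For these indices the numbers $r_i(q)$ are distinct positive integers,
because $q\in\ell_i$. So the contribution of $q$ to $\sum_iw_i$ is at
least
\[
 \sum_{j=1}^{s(q)}(j-e)_+\ge\frac12(s(q)-e)_+^2,
\]
and \eqref{eq:total} gives $\sum_{q\in P}(s(q)-e)_+^2\le tn$. Each
$Q_i$ omits at most one point of $P\cap\ell_i$. By Cauchy--Schwarz,
\[
 I(P,\LL)\le n+\sum_{q\in P}s(q)
 \le n+em+\sum_{q\in P}(s(q)-e)_+
 \le n+em+\sqrt{tmn}.
\]
Since $e\le1+2n/t$, this is \eqref{eq:parameter}.
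\end{proof}

\section{Examples}\label{sec:examples}

The omitted point in Lemma~\ref{lem:line} cannot be avoided. Take $e=2$
and $d=1$. The polynomial $S=y-zx$ vanishes on every nonvertical line
through the origin. For $n$ such lines the origin has $r(q)-e=n-2$,
which exceeds $2d$ once $n\ge5$. Here $A=1$ and $B=0$ on every line, so
$W=0$ and the proof discards the origin. The omitted points account for
the term $n$ in Theorem~\ref{thm:main}.

The lemma is also false for $d=p$. Take $e=2$ and
\[
 S=(y^p-y)-z(x^p-x),
\]
which vanishes on all $p^2$ nonvertical lines of $\F_p^2$. With
$P=\F_p^2$ we have $r(q)=p$ everywhere. The sum in \eqref{eq:line} is
then at least $(p-1)(p-2)$, which exceeds $2p$ for $p\ge5$. Here $A=-1$
and $B=-x^p$, so $W=0$ although $A$ and $B$ are not proportional. The
condition $d<p$ is what restricts \eqref{eq:parameter} to $t\le p$.

\appendix
\section{The choice of parameter and the prime field}\label{app:constants}

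We may assume $m,n\ge1$. Write $D:=(mn)^{1/3}$.

\subsection{Choosing the parameter}

If $D\le p$, which includes the case of characteristic zero, take $t=D$
in \eqref{eq:parameter}. The last two terms become $2D^2$ and $D^2$.
This proves \eqref{eq:subcritical}, and hence also \eqref{eq:main} and
\eqref{eq:prime} in this range. If $D>p$, take $t=p$. Then
$\sqrt{pmn}\le D^2$, and \eqref{eq:main} follows. Finally, if
$2^{4/3}D\le p$, the choice $t=2^{4/3}D$ makes the last two terms
$2^{-1/3}D^2$ and $2^{2/3}D^2$, which proves \eqref{eq:improved}.

\subsection{Large configurations over the prime field}

The one case left is \eqref{eq:prime} with $D>p$. As in \cite{Lewko},
it is covered by Vinh's bound \cite{Vinh}, whose elementary proof we
recall. For each $q\in\F_p^2$ let $r(q)$ count the lines of $\LL$
containing $q$. Summing over the whole plane, we have $\sum_qr(q)=pn$.
We also have $\sum_qr(q)(r(q)-1)\le n^2$, since an ordered pair of
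distinct lines is counted at most once. Therefore
\[
 \sum_q\Bigl(r(q)-\frac np\Bigr)^2=\sum_qr(q)^2-n^2\le pn.
\]
Applying Cauchy--Schwarz to the terms with $q\in P$ gives
\[
 I(P,\LL)\le\frac{mn}p+\sqrt{pmn}\le\frac{mn}p+D^2.
\]
This proves \eqref{eq:prime} and completes the proof of
Theorem~\ref{thm:main}.

\end{document}
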